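\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathit{IN}}
\newcommand{\OUT}{\mathit{OUT}}
\newcommand{\init}{\mathit{init}}
\newcommand{\ter}{\mathit{ter}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The Flame Theorem for Countable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
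We prove a form of the Max-Flow Min-Cut theorem that serves all sinks at once. Every countable digraph $D$ with a root $r$ has a spanning subdigraph $L$ with the following property: for each vertex $v\neq r$ there is a system of edge-disjoint finite $r$--$v$ paths in $L$ that uses every edge of $L$ entering $v$ and is orthogonal to a cut of $D$. This settles the countable case of a conjecture of Jo\'o, the Erd\H{o}s--Menger form of Lov\'asz's theorem on edge-flames. We then extend the result to digraphs of any cardinality in which all edge-connectivities from the root are countable.
\end{abstract}
\maketitle

\section{Introduction}

Aharoni and Berger \cite{AB} confirmed a conjecture of Erd\H{o}s by carrying Menger's theorem over to infinite digraphs in a structural form. The edge version of their result is:

\begin{theorem}\label{menger}
For any two distinct vertices $s,t$ of a digraph there are a set $\cP$ of edge-disjoint $s$--$t$ paths and a vertex set $X$ with $t\in X$ and $s\notin X$, such that the set of edges entering $X$ consists of exactly one edge from each path in $\cP$.
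\end{theorem}

We then call $\cP$ and $X$ \emph{orthogonal}. This is the Max-Flow Min-Cut theorem for unit capacities. Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel \cite{ABGPS} obtained an orthogonal flow and cut in every countable network with real capacities. They also showed that in this generality the flow cannot always be made \emph{mundane}, that is, a sum of flows along finite paths.

These theorems concern one sink. Suppose now that only the source $r$ is fixed, and that every other vertex may be the sink. How much of the network is needed to carry a maximum flow to each of them? Let $\lambda_D(v)$ be the largest cardinality of a set of edge-disjoint $r$--$v$ paths in $D$. At least $\lambda_D(v)$ edges entering $v$ must be kept. Lov\'asz \cite{Lovasz} discovered that in a finite digraph this bound can be met at all vertices simultaneously.

\begin{theorem}\label{lovasz}
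Every finite digraph $D$ with a root $r$ has a spanning subdigraph $L$ in which, for every $v\ne r$, both $\lambda_L(v)$ and the in-degree of $v$ equal $\lambda_D(v)$.
\end{theorem}

Equality of infinite cardinals carries little information, and the two equations are better replaced by structural conditions, as in Theorem~\ref{menger}. This leads to the following conjecture of Jo\'o; see \cite{Joo,JT}.

\begin{conjecture}\label{conj}
Every digraph $D$ with a root $r$ has a spanning subdigraph $L$ such that, for every $v\neq r$, there is a set $\cP_v$ of edge-disjoint $r$--$v$ paths in $L$ that uses all edges of $L$ entering $v$ and is orthogonal to a vertex set of $D$, with respect to the edges of $D$.
\end{conjecture}

The analogue for internally vertex-disjoint paths was proved for countable digraphs by Jo\'o \cite{Joo}, strengthened by Erde, Gollin and Jo\'o \cite{EGJ}, and extended to size $\aleph_1$ by Gut and Jo\'o \cite{GJ}. Conjecture~\ref{conj} itself was proved by Jo\'o and Tao \cite{JT} for acyclic digraphs without backward-infinite paths; see \cite{JJ} for related recent work. To our knowledge it has been open even for countable digraphs. Our main result is:

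\begin{theorem}\label{main}
Conjecture~\ref{conj} holds whenever $\lambda_D(v)$ is countable for every $v\ne r$. In particular it holds for all countable digraphs.
\end{theorem}

Replacing capacities by parallel edges gives the following statement in the language of \cite{ABGPS}.

\begin{corollary}
In a countable network with source $r$ and capacities $c:E\to\mathbb N$ there is a function $c'\le c$ with the following property. For every choice of a sink $t$ there is an integral mundane flow $f_t\le c'$ that agrees with $c'$ on the edges entering $t$ and is orthogonal, with respect to $c$, to an $r$--$t$ cut.
\end{corollary}

The two natural greedy methods fail. Take the edges $(r,a)$, $(a,v_i)$ and $(v_{i+1},v_i)$ for $i\in\mathbb N$. Deleting the edges $(a,v_i)$ one after another never lowers a connectivity, yet in the limit no $v_i$ can be reached. Next take the edges $(r,z_i)$, $(z_i,v)$, $(z_i,w)$ and $(w,v)$. Here any finitely many edges entering $v$ can be covered by edge-disjoint paths from $r$, but not all of them can. So adding edges greedily fails in the limit too.

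The proof of the vertex version fixes a whole system $\cP_v$ in one step. This is affordable because such a system uses at most one edge entering any other vertex. An edge-disjoint system may pass through a vertex infinitely often, so we proceed differently: each step fixes one path and deletes finitely many edges. The main ingredient (Section~\ref{sec:avoid}) is that, inside the smallest orthogonal set for $v$, only finitely many of the edges entering any other vertex need to be protected from such a deletion. Section~\ref{sec:bubbles} contains the reductions, Section~\ref{sec:countable} the countable case, and Section~\ref{sec:any} the passage to larger digraphs. Vertices of uncountable connectivity are not covered by our result.

\section{Definitions and Notation}

Digraphs may have parallel edges but no loops, and ``countable'' includes ``finite''. An edge $e$ goes from $\init(e)$ to $\ter(e)$. For a vertex set $X$ we write $\IN_D(X)$ and $\OUT_D(X)$ for the sets of edges entering and leaving $X$. We drop the subscript when possible, and write $\IN(v)$ for $\IN(\{v\})$.

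Paths are finite and directed. A \emph{system} is a set $\cP$ of pairwise edge-disjoint paths. The sets of all edges, first edges and last edges of its paths are $E(\cP)$, $\first(\cP)$ and $\last(\cP)$. When joining paths produces a walk, we tacitly replace it by a path inside it with the same ends. This keeps the last edge if the walk visits its terminal vertex only once, and likewise the first edge.

The \emph{residual digraph} of $\cP$ arises by reversing the edges in $E(\cP)$. We augment along residual paths in the usual way. An augmentation affects only finitely many paths of $\cP$, so it creates no infinite paths.

Our digraphs have a root, usually called $r$. Edges entering the root lie on no path from it, and we assume that there are none.

\begin{definition}
A set $A\subseteq \IN(v)$ is \emph{linkable} if $A=\last(\cP)$ for a system $\cP$ of $r$--$v$ paths. A digraph is a \emph{flame at $v$} if $\IN(v)$ is linkable, and a \emph{flame} if this holds for all $v\neq r$. It is a \emph{quasi-flame} if every finite subset of every $\IN(v)$ is linkable.
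\end{definition}

\begin{definition}
A \emph{$v$-set} is a vertex set containing $v$ but not $r$. A spanning subdigraph $L$ of $D$ is \emph{large} if for every $v\ne r$ some system of $r$--$v$ paths in $L$ is orthogonal in $D$ to a $v$-set.
\end{definition}

If $L$ is large then $\lambda_L=\lambda_D$. We use two classical facts besides Theorem~\ref{menger}. The first is that the linkable subsets of a finite subset of $\IN(v)$ are the independent sets of a matroid \cite{Perfect}. The second is Pym's theorem \cite{Pym}. Like Theorem~\ref{menger}, we state it in the edge form, which follows from the vertex form by passing to the line digraph.

\begin{theorem}\label{pym}
If $\cP$ and $\cQ$ are systems of $s$--$t$ paths, then there is a system $\cR$ of $s$--$t$ paths with $\first(\cR)\supseteq\first(\cP)$ and $\last(\cR)\supseteq\last(\cQ)$.
\end{theorem}

\begin{definition}
A $v$-set $X$ is \emph{fed} if $\IN(X)=\last(\cO)$ for a system $\cO$ of paths starting at $r$. It is a \emph{$v$-bubble} if $\IN(X)=\first(\cQ)$ for a system $\cQ$ of paths ending at $v$. We say that $\cO$ \emph{feeds} $X$, and that $\cQ$ is a \emph{linkage} of $X$.
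\end{definition}

By edge-disjointness, a path of $\cO$ has only its last vertex in $X$, and a path of $\cQ$ has all vertices but its first in $X$. Thus $X$ is orthogonal to some system of $r$--$v$ paths if and only if it is a fed bubble.

For a $v$-set $X$, let $D_X$ be obtained by identifying all vertices outside $X$ to a new root $s$ and deleting the edges that end in $s$. A system of $s$--$v$ paths in a subdigraph $H$ of $D_X$ is \emph{full} if it uses every edge of $\OUT_H(s)$. The full systems of $D_X$ are the linkages of $X$.

\begin{observation}\label{single}
If $L$ is a large flame in $D$, then it satisfies Conjecture~\ref{conj}.
\end{observation}

\begin{proof}
Let $X$ be a $v$-set orthogonal in $D$ to a system of $r$--$v$ paths in $L$. Then $L_X$ has a full system. Terminal segments of a system witnessing that $L$ is a flame at $v$ form a system in $L_X$ that uses all of $\IN_L(v)$. By Theorem~\ref{pym}, one system in $L_X$ has both properties. Prefix to it the paths feeding $X$.
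\end{proof}

\section{Bubbles, and a reduction to quasi-flames}\label{sec:bubbles}

In this section we reduce the problem to finding suitable subdigraphs of quasi-flames. Bubbles and quasi-flames are due to Jo\'o \cite{Joo}, and bubbles are in essence the waves of \cite{AB} read backwards. The results of this section are edge analogues of tools from these papers. We prove them in the form we need.

Let $Y\subseteq Y'$ be $v$-sets. We call $Y'$ a \emph{bubble over} $Y$ if $\IN(Y')\sm\IN(Y)$ is the set of first edges of a system of paths that end in $Y$ and have all their inner vertices in $Y'\sm Y$.

\begin{lemma}\label{chain}
Let $(Y_\alpha\mid\alpha\le\gamma)$ be an increasing chain of $v$-sets, continuous at limits, with $Y_0=\{v\}$. If every $Y_{\alpha+1}$ is a bubble over $Y_\alpha$, then $Y_\gamma$ is a $v$-bubble.
\end{lemma}

\begin{proof}
For $e\in\IN(Y_{\alpha+1})\sm\IN(Y_\alpha)$ let $P_e$ be its path in the system given for $\alpha$. The last edge $e'$ of $P_e$ either ends at $v$ or lies in $\IN(Y_{\beta+1})\sm\IN(Y_\beta)$ for some $\beta<\alpha$. Starting with an edge $e\in\IN(Y_\gamma)$ that does not end at $v$, follow $P_e$, then $P_{e'}$, and so on. The indices decrease, so we reach $v$.

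An edge is a non-first edge of at most one of the paths $P_e$, since its initial vertex determines $\alpha$. The edges of $\IN(Y_\gamma)$ are non-first edges of none. Hence two of the paths just constructed that share an edge also share their first edge. Together with the edges of $\IN(Y_\gamma)\cap\IN(v)$, they form a linkage of $Y_\gamma$.
\end{proof}

\begin{corollary}\label{extreme}
Let $v\ne r$.
\begin{enumerate}
\item There is a largest $v$-bubble $Y$. If $w\in Y$, then $Y$ contains every $w$-bubble.
\item There is a smallest fed $v$-set, and it is a $v$-bubble.
\end{enumerate}
\end{corollary}

\begin{proof}
If $Y$ is a $v$-set, $w\in Y$, and $X$ is a $w$-bubble, then $X\cup Y$ is a bubble over $Y$: stop the paths of a linkage of $X$ when they first meet $Y$. So (1) follows from Lemma~\ref{chain}.

The fed $v$-sets are the complements of the $r$-bubbles in the reversed digraph with root $v$. The proof of (1) did not use that no edge enters the root, so there is a smallest fed $v$-set $X$. Theorem~\ref{menger} gives a system of $s$--$v$ paths in $D_X$ orthogonal to some $X'\subseteq X$. Its initial segments, preceded by paths feeding $X$, feed $X'$. Hence $X'=X$, and the system is full.
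\end{proof}

\begin{definition}
Let $L$ be a spanning subdigraph of $D$. An edge $e\in E(D)\sm E(L)$ is \emph{dispensable} if $\init(e)$ lies in a $\ter(e)$-bubble of $L$.
\end{definition}

\begin{lemma}\label{large}
Suppose that all edges of $E(D)\sm E(L)$ are dispensable, and let $Y$ be the largest $v$-bubble of $L$. Then $\IN_D(Y)=\IN_L(Y)$, and $Y$ is fed in $L$. Thus $L$ is large. Moreover, for each $y\notin Y$ there is a system in $L$ consisting of paths feeding $Y$ and an $r$--$y$ path avoiding $Y$.
\end{lemma}

\begin{proof}
The equality follows from Corollary~\ref{extreme}(1). Apply Theorem~\ref{menger} to $L$ with $Y$ identified to one vertex. We get a system $\cO$ of $r$--$Y$ paths orthogonal to some $Y'\supseteq Y$. Its terminal segments, continued along a linkage of $Y$, show that $Y'$ is a $v$-bubble. So $Y'=Y$, and $\cO$ feeds $Y$.

Let $R$ be the set of vertices reachable from $r$, avoiding $Y$, in the residual digraph of $\cO$ in $L$. All edges of $L$ leaving $R$ lie in $E(\cO)$, and no edge of $E(\cO)$ enters $R$. So $\cO$ is orthogonal to the complement of $R$, which is therefore a $v$-bubble and equals $Y$. Thus $y\in R$, and we augment.
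\end{proof}

\begin{lemma}\label{finite}
Let $L$ be a spanning subdigraph of $D$, and let $A\subseteq\IN_L(x)$ be finite and linkable in $D$. Each of the following conditions implies that $A$ is linkable in $L$.
\begin{enumerate}
\item Every $e\in E(D)\sm E(L)$ has $\init(e)$ in a $\ter(e)$-bubble of $L$ that has a linkage using no edge of $\IN(x)$.
\item For some $u\ne x$ we have $L=D-F$ with $F\subseteq\IN(u)$ finite, and $D$ has an infinite system of $r$--$u$ paths avoiding $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), delete $\IN(x)\sm A$ from both digraphs. The given bubbles remain bubbles. By Lemma~\ref{large}, the smaller digraph still has $|A|$ edge-disjoint $r$--$x$ paths, and their last edges form $A$.

In case (2), take a system $\cP$ with $\last(\cP)=A$. In those of its paths that pass through $u$, replace the segments from $r$ to $u$ by distinct paths of the infinite system that avoid $F\cup E(\cP)$.
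\end{proof}

The union of a chain of quasi-flames is a quasi-flame. By Zorn's lemma, $D$ therefore contains a maximal spanning quasi-flame.

\begin{lemma}\label{reduction}
Let $Z$ be a maximal spanning quasi-flame in $D$, and let $L$ be a spanning subdigraph of $Z$. If all edges of $E(Z)\sm E(L)$ are dispensable, then so are all edges of $E(D)\sm E(L)$.
\end{lemma}

\begin{proof}
Let $e\in E(D)\sm E(Z)$ go from $y$ to $v$, and suppose that $y$ is outside the largest $v$-bubble $Y$ of $L$. Apply Lemma~\ref{large} to $Z$ and $L$. It gives $\IN_Z(Y)=\IN_L(Y)$, and a system consisting of paths feeding $Y$ and an $r$--$y$ path $P$ avoiding $Y$.

Let $A\subseteq\IN_Z(v)$ be finite, and take a system of $r$--$v$ paths in $Z$ with last edges $A$. Replace the part of each path up to its last entry into $Y$ by the corresponding feeding path, and add the path $P+e$. This shows that $A\cup\{e\}$ is linkable in $Z+e$. So $Z+e$ is a quasi-flame, contrary to the choice of $Z$.
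\end{proof}

\section{Avoiding edges inside the smallest fed set}\label{sec:avoid}

Throughout this section $G$ is a countable digraph with root $r$, and $X$ is its smallest fed $v$-set. Call a spanning subdigraph $H$ of $G_X$ \emph{good} if it has a full system of $s$--$v$ paths and every finite subset of $\IN_H(v)$ is linkable in $H$. Our aim is:

\begin{theorem}\label{flex}
Let $M$ be a finite set of edges such that $H=G_X-M$ is good, and let $u\in X\sm\{v\}$. Then there is a finite set $I\subseteq\IN_H(u)$ such that $H-F$ is good for every finite $F\subseteq\IN_H(u)\sm I$.
\end{theorem}

The minimality of $X$ enters through the next lemma. The second half of its proof is the simplest case of Jo\'o's theorem on wasteful linkages \cite{JooW}.

\begin{lemma}\label{waste}
Let $u\in X\sm\{v\}$ and $v\in Z\subseteq X\sm\{u\}$. Let $\cS$ be a system of paths in $G_X$ that start at $s$ and have no inner vertex in $Z$. If $\last(\cS)$ contains all but finitely many edges of $\IN(Z)\sm\OUT(u)$, then only finitely many paths of $\cS$ end at $u$.
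\end{lemma}

\begin{proof}
Suppose not. Keep only those paths of $\cS$ that end at $u$ or with an edge of $\IN(Z)\sm\OUT(u)$. The set $\IN(Z)\cap\OUT(u)$ is countable. So we can append its edges to distinct paths ending at $u$ and still leave infinitely many such paths over. Discard these. We obtain a system of $s$--$Z$ paths that misses infinitely many edges of $\OUT(s)$ and only finitely many edges of $\IN(Z)$. Among all such systems, let $\cP$ miss as few edges of $\IN(Z)$ as possible.

Let $R\subseteq X\sm Z$ be the set of vertices other than $s$ that are reachable from $s$, avoiding $Z$, in the residual digraph of $\cP$. Every edge from $R\cup\{s\}$ to $Z$ lies in $E(\cP)$, since otherwise we could augment. In particular the missed edges of $\OUT(s)$ end in $R$, so $R\ne\emptyset$. Furthermore, every edge from $R\cup\{s\}$ to $X\sm R$ lies in $E(\cP)$, and no edge of $E(\cP)$ goes from $X\sm R$ to $R$. So $\cP$ has exactly one edge of $\IN(X\sm R)$ on each path, and uses all these edges. Its initial segments, preceded by paths feeding $X$, feed the $v$-set $X\sm R$. This contradicts the choice of $X$.
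\end{proof}

\begin{corollary}\label{bypass}
If $G$ is a quasi-flame and $x\in X\sm\{v\}$, then $G$ has an infinite system of $r$--$v$ paths avoiding $x$.
\end{corollary}

\begin{proof}
If $\IN(X)$ were finite, then $\lambda_G(v)$ would be finite. Then $\IN(v)$ would be finite and linkable, so $\{v\}$ would be fed and $X=\{v\}$. Hence, by Corollary~\ref{extreme}(2), $G_X$ has an infinite full system $\cQ$.

As $X$ is fed, it suffices to find an infinite system of $s$--$v$ paths in $G_X-x$. If there is none, Theorem~\ref{menger} gives a set $Z$ with $v\in Z\subseteq X\sm\{x\}$ for which $\IN(Z)\sm\OUT(x)$ is finite. All but finitely many paths of $\cQ$ then visit $x$ before they meet $Z$. Their segments from $s$ to $x$ contradict Lemma~\ref{waste}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
It suffices to find a finite set $I$ for each of the two conditions in the definition of ``good'' separately.

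\smallskip\noindent\emph{Finite subsets of $\IN(v)$.} For this condition we may delete the edges leaving $v$, so that all $s$--$u$ paths avoid $v$. If there is an infinite system of $s$--$u$ paths, take $I=\emptyset$ and apply Lemma~\ref{finite}(2). Otherwise take a finite system $\cA$ of $s$--$u$ paths orthogonal to a $u$-set $W$, and let $I=\last(\cA)$. Every edge of $\IN_H(u)\sm I$ starts in $W$. Terminal segments of $\cA$ form a linkage of $W$ in $H-F$, so Lemma~\ref{finite}(1) applies.

\smallskip\noindent\emph{Full systems.} Suppose that no finite $I$ works. We construct sets $X=Y_0\supseteq Y_1\supseteq\dots$ containing $u$ and $v$, and full systems $\cQ_n$ in $H$, such that
\begin{enumerate}
\item[(a)] no path of $\cQ_n$ leaves $Y_n$, and
\item[(b)] $\IN_H(Y_n)\sm\IN(u)\subseteq E(\cQ_n)$.
\end{enumerate}
Let $\cS_n$ consist of the initial segments of the paths of $\cQ_n$ up to their first vertex in $Y_n$, and put $I_n=\last(\cS_n)\cap\IN(u)$. We shall also ensure that the paths of $\cS_{n+1}$ extend those of $\cS_n$, and that $I_n\subsetneq I_{n+1}$.

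Let $\cQ_0$ be any full system. Suppose that $Y_n$ and $\cQ_n$ are given. Since $M$ is finite, Lemma~\ref{waste} with $Z=Y_n\sm\{u\}$ shows that $I_n$ is finite. So there is a finite set $F\subseteq\IN_H(u)\sm I_n$ such that $H-F$ has no full system. Among the full systems of $H$ that arise by continuing the paths of $\cS_n$ inside $Y_n$, choose $\cQ_{n+1}$ with as few edges in $F$ as possible. It uses some edge $e\in F$. Since $e\notin I_n$, the vertex $y=\init(e)$ lies in $Y_n$.

Consider the digraph on $Y_n$ whose edges are the reversals of the edges of $H[Y_n]$ used by $\cQ_{n+1}$, together with the unused edges of $H[Y_n]$ that do not enter $u$. Let $R$ be the set of vertices reachable from $y$ in this digraph.

We claim that $u,v\notin R$. Otherwise let $W$ be a shortest path in this digraph from $y$ to $\{u,v\}$. Only finitely many paths of $\cQ_{n+1}$ contain $e$ or an edge reversed on $W$. From the union of these paths delete $e$ and the edges reversed on $W$, and add the other edges of $W$. In the resulting finite edge set, every vertex of $Y_n\sm\{v\}$ has at least as many outgoing as incoming edges. So the corresponding paths of $\cS_n$ can be continued to $v$ edge-disjointly within this set. We have added no edge entering $u$ and have removed $e$. The new full system therefore has fewer edges in $F$, a contradiction.

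Put $Y_{n+1}=Y_n\sm R$. By the definition of $R$, no edge of $\cQ_{n+1}$ goes from $Y_{n+1}$ to $R$, and every edge of $H$ from $R$ to $Y_{n+1}\sm\{u\}$ is used by $\cQ_{n+1}$. So (a) and (b) hold for $n+1$, and $I_{n+1}\supseteq I_n\cup\{e\}$. This completes the construction.

Now let $Y=\bigcap_n Y_n$, and let $\cS$ be the set of paths that lie in some $\cS_n$ and end in $Y$. Such a path lies in $\cS_m$ for all $m\ge n$, so $\cS$ is a system. Its paths have no inner vertex in $Y$. Each edge of $\IN_H(Y)$ lies in $\IN_H(Y_n)$ for some $n$. Hence $\last(\cS)$ contains $\IN_H(Y)\sm\IN(u)$, and it also contains the infinite set $\bigcup_nI_n$. This contradicts Lemma~\ref{waste} for $Z=Y\sm\{u\}$.
\end{proof}

Theorem~\ref{flex} deals with deletions at vertices other than $v$. The next lemma produces the deletions at $v$ itself.

\begin{lemma}\label{step}
Let $H$ be good, let $g\in\OUT_H(s)\cup\IN_H(v)$, and let $I\subseteq\IN_H(v)$ be finite. Then there are an $s$--$v$ path $P$ in $H$ containing $g$ and a finite set $F\subseteq\IN_H(v)$, disjoint from $I\cup E(P)\cup\OUT_H(s)$, such that $H-E(P)-F$ is good.
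\end{lemma}

\begin{proof}
We may assume that $g\in I$ if $g$ enters $v$. By Theorem~\ref{pym} there is a full system $\cQ$ with $I\subseteq\last(\cQ)$. Let $P$ be its path through $g$, and let $H'=H-E(P)$.

For a finite set $A\subseteq\IN_{H'}(v)$ let $\rho(A)$ be the largest size of a subset of $A$ that is linkable in $H'$. Since $A$ is linkable in $H$, we have $|A|-\rho(A)\le|E(P)|$. Choose $A_0$ maximising this difference. Extend $A_0\cap\last(\cQ)$ to a maximal subset $B$ of $A_0$ that is linkable in $H'$, and put $F=A_0\sm B$.

Then $F$ misses $\last(\cQ)$. So it misses $I\cup E(P)\cup\OUT_H(s)$, and $\cQ\sm\{P\}$ is a full system in $H'-F$. Let $A$ be finite with $A_0\subseteq A\subseteq\IN_{H'}(v)$. A maximal linkable subset of $A$ containing $B$ avoids $F$ and has size $\rho(A)\ge|A|-|F|$. So it equals $A\sm F$. Hence all finite subsets of $\IN_{H'}(v)\sm F$ are linkable in $H'-F$.
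\end{proof}

\section{Large flames in countable digraphs}\label{sec:countable}

In this section we prove the following theorem. The sets $U$ and $\Pi$ are needed only in Section~\ref{sec:any}.

\begin{theorem}\label{core}
Let $G$ be a countable quasi-flame and $U\subseteq V(G)\sm\{r\}$. Let $\Pi$ be a set of edges of which only finitely many enter any one vertex. Then there is a set $N$ of edges ending in $U$, disjoint from $\Pi$, such that for every $v\in U$:
\begin{enumerate}
\item $G-N$ is a flame at $v$, and
\item some $v$-bubble $X_v$ of $G-N$ contains $\init(e)$ for all $e\in N\cap\IN(v)$.
\end{enumerate}
\end{theorem}

This implies Conjecture~\ref{conj} for a countable digraph $D$. Take for $G$ a maximal spanning quasi-flame in $D$, with $U=V(D)\sm\{r\}$ and $\Pi=\emptyset$. By Lemmas~\ref{reduction} and~\ref{large}, $G-N$ is a large flame in $D$, and Observation~\ref{single} applies.

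\begin{proof}[Proof of Theorem~\ref{core}]
The construction has $\omega$ steps. At any time there are a finite set $N$ of \emph{deleted} edges, a finite set $K$ of \emph{kept} edges, and a finite set of \emph{active} vertices in $U$. All three start empty and only grow.

\smallskip\noindent\emph{Activating a vertex $v$.} Let $G_v$ be $G-N$ at the moment of activation. Let $X_v$ be the smallest fed $v$-set of $G_v$, and let $\cO_v$ feed it in $G_v$. Call a vertex $w\notin X_v\cup\{r\}$ \emph{$v$-heavy} if it lies on infinitely many paths of $\cO_v$. There are only countably many such vertices. So we can assign to each of them infinitely many paths of $\cO_v$ through it, with no path assigned twice. Let $\cR_{v,w}$ be the set of $r$--$w$ segments of the paths assigned to $w$. These objects never change.

We also maintain a finite system $\cK_v$ of $s$--$v$ paths in $(G_v)_{X_v}$. It starts empty and only grows. For the current $N$ and $\cK_v$ we write
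\[ H_v=(G_v)_{X_v}-N-E(\cK_v). \]

The following conditions will hold at all times, for all active $v$.
\begin{enumerate}
\item[(I1)] $N\cap(K\cup\Pi)=\emptyset$ and $E(\cK_v)\subseteq K$.
\item[(I2)] Every edge of $N$ ends at an active vertex $u$ and starts in $X_u$.
\item[(I3)] If an edge of $N\cap E(\cO_v)$ ends outside $X_v$, then it ends at a $v$-heavy vertex.
\item[(I4)] $H_v$ is good.
\item[(I5)] $G-N$ is a quasi-flame.
\end{enumerate}
Activation preserves them. Indeed, $H_v$ has a full system by Corollary~\ref{extreme}(2). The finite subsets of $\IN(v)$ are linkable in $H_v$ by (I5), on passing to terminal segments.

List all pairs $(u,w)\in U\times V(G)$ and $(u,g)\in U\times E(G)$ in a sequence, each infinitely often. We treat them in turn, first activating $u$ if it is not yet active.

\smallskip\noindent\emph{Treating $(u,w)$.} If $w$ is $u$-heavy, \emph{reserve} a path of $\cR_{u,w}$ that avoids $N$ and was not reserved for this pair before, and add its edges to $K$. Otherwise do nothing. The conditions are unaffected.

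\smallskip\noindent\emph{Treating $(u,g)$.} Do nothing unless $g\in\OUT_{H_u}(s)\cup\IN_{H_u}(u)$. In that case let $I$ consist of those edges of $\IN_{H_u}(u)$ that belong to at least one of the following:
\begin{itemize}
\item $K\cup\Pi$;
\item $E(\cO_v)$, for an active $v$ such that $u\notin X_v$ and $u$ is not $v$-heavy;
\item the set given by Theorem~\ref{flex} for $H_v$ and $u$, for an active $v\ne u$ with $u\in X_v$.
\end{itemize}
Then $I$ is finite. Apply Lemma~\ref{step} to $H_u$, $g$ and $I$ to obtain $P$ and $F$. Add $P$ to $\cK_u$, add $E(P)$ to $K$, and add $F$ to $N$.

Conditions (I1) and (I3) are preserved by the choice of $I$, and (I2) because $F$ misses $\OUT(s)$. Condition (I4) holds for $u$ by Lemma~\ref{step}. It holds for an active $v\neq u$ with $u\in X_v$ by Theorem~\ref{flex}. If $u\notin X_v$, then $H_v$ has not changed.

For (I5), let $A$ be a finite set of undeleted edges entering a vertex $x$. It was linkable before this step. If $x=u$, the same system still works. If $x\in X_u\sm\{u\}$, then $G_u$ has an infinite system of $r$--$u$ paths avoiding $x$, by Corollary~\ref{bypass}. Only finitely many of these paths meet $N$, so Lemma~\ref{finite}(2) applies. Finally let $x\notin X_u$. The system $\cK_u$ and a full system of the new $H_u$ together form a linkage of $X_u$ in the new $G-N$. No edge of this linkage enters $x$, and all edges of $F$ start in $X_u$. So Lemma~\ref{finite}(1) applies.

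\smallskip\noindent\emph{The limit.} From now on $N$, $K$ and $\cK_v$ denote the unions over all steps. By (I1), $N$ misses $\Pi$, and the systems $\cK_v$ and the reserved paths all lie in $G-N$. Fix $v\in U$. Every edge $g\notin N$ of $\IN(X_v)\cup\IN(v)$ lies on a path of $\cK_v$ once $(v,g)$ has been treated. Hence
\[ \first(\cK_v)=\IN_{G-N}(X_v)\quad\text{and}\quad\last(\cK_v)=\IN_{G-N}(v). \]
The first equality and (I2) give assertion (2).

For assertion (1), we extend the paths of $\cK_v$ back to $r$. Each $e\in\first(\cK_v)$ is the last edge of a path of $\cO_v$. Let $O_e$ be the terminal segment of this path from its last vertex that is $v$-heavy or equal to $r$. By (I3), $O_e$ lies in $G-N$. For every $v$-heavy $w$, infinitely many paths of $\cR_{v,w}$ were reserved. So we can prefix distinct ones to the segments $O_e$ that start at $w$.

These reserved paths are initial segments of distinct paths of $\cO_v$, and they end at $v$-heavy vertices. They are therefore edge-disjoint from one another and from all the $O_e$. They also avoid $X_v$. Continuing along $\cK_v$, we obtain a system of $r$--$v$ paths in $G-N$ whose set of last edges is $\IN_{G-N}(v)$.
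\end{proof}

\section{Digraphs of arbitrary cardinality}\label{sec:any}

By Observation~\ref{single}, Theorem~\ref{main} is a special case of the following result, which applies to every digraph.

\begin{theorem}\label{general}
Every digraph $D$ with a root has a large spanning subdigraph that is a flame at each vertex $v$ for which $\lambda_D(v)$ is countable.
\end{theorem}

A vertex of countable connectivity may still have uncountably many entering edges. The next lemma disposes of them, treating countably many vertices at a time.

\begin{lemma}\label{rounds}
Let $Z$ be a quasi-flame in which $\lambda_Z(v)$ is countable for all $v\ne r$. Then $Z$ contains a spanning flame $L$ such that all edges of $E(Z)\sm E(L)$ are dispensable.
\end{lemma}

\begin{proof}
A \emph{partial solution} is a pair $(S,L)$, where $S\subseteq V(Z)\sm\{r\}$ and $L$ arises from $Z$ by deleting edges that end in $S$, such that each $v\in S$ has the following witnesses in $L$:
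\begin{itemize}
\item a system of $r$--$v$ paths whose set of last edges is $\IN_L(v)$, and
\item a linkage of a $v$-bubble that contains $\init(e)$ for all $e\in\IN_Z(v)\sm\IN_L(v)$.
\end{itemize}
We require that all edges of the witnesses end in $S$. Say that $(S',L')$ extends $(S,L)$ if $S\subseteq S'$ and $\IN_{L'}(v)=\IN_L(v)$ for all $v\in S$. Witnesses survive the deletion of edges that end outside $S$. So chains have upper bounds, and there is a maximal partial solution $(S,L)$. Suppose, for a contradiction, that some vertex $u_0\ne r$ lies outside $S$.

The digraph $L$ is a quasi-flame. At vertices in $S$ this is clear, and at the others it follows from Lemma~\ref{finite}(1). Note also that $\IN_L(v)$ is countable for $v\in S$.

Call paths with the same ends \emph{independent} if no two share an edge or an inner vertex. For $w\ne v$ write $w\Rightarrow v$ if $L$ has uncountably many independent $w$--$v$ paths. For every other pair $w\ne v$ fix a maximal family of independent $w$--$v$ paths; it is countable. For every finite $A\subseteq\IN_L(v)$ fix a system showing that $A$ is linkable. Call a subdigraph $G\ni r$ of $L$ \emph{closed} if it contains
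\begin{itemize}
\item the fixed family for each such pair of its vertices,
\item the fixed system for each finite $A\subseteq\IN_G(v)$, and
\item all of $\IN_L(v)$ for each $v\in S\cap V(G)$.
\end{itemize}
Every countable subdigraph lies in a countable closed one.

Construct countable closed subdigraphs $G_0\subseteq G_1\subseteq\dots$ with $u_0\in V(G_0)$, as follows. Given $G_n$, choose for each pair $w\Rightarrow v$ in $V(G_n)$ a countably infinite \emph{pool} of $w$--$v$ paths whose edges and inner vertices lie outside $G_n$. Choose these paths one at a time, so that no two of them, in the same pool or not, share an edge or an inner vertex. Let $G_{n+1}$ contain $G_n$ and all these pools.

The union $G=\bigcup_nG_n$ is closed, and so it is a countable quasi-flame. Let $\Pi$ be the set of all non-last edges of pool paths. A vertex is an inner vertex of at most one pool path, so at most one edge of $\Pi$ enters it. Apply Theorem~\ref{core} to $G$, $\Pi$ and $U=V(G)\sm(S\cup\{r\})$, obtaining $N$ and the bubbles $X_v$. Let $L'$ arise from $L$ by deleting $N$ and all edges that end in $U$ and do not belong to $G$. Then every edge of $L'$ ending in $V(G)$ lies in $G-N$.

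We claim that $(S\cup U,L')$ is a partial solution, which will be the desired contradiction. It suffices to find witnesses inside $G-N$ for each $v\in U$. The first witness is given by Theorem~\ref{core}(1). For the second, note that $X_v$ is a $v$-bubble of $L'$ and contains the initial vertices of the edges in $N\cap\IN(v)$. We enlarge it to cover the other deleted edges.

Choose $n$ with $v\in V(G_n)$. Let $C$ consist of $v$ and all vertices from which $v$ can be reached in $L$ by a path whose edges and inner vertices lie outside $G_n$. Then $C$ contains $\init(e)$ for every $e\in\IN_L(v)\sm E(G)$. Since $G_n$ is closed, every $w\ne v$ in $C\cap V(G_n)$ satisfies $w\Rightarrow v$. In particular $r\notin C$. By the definition of $C$, every edge of $L$ entering $C$ ends in $V(G_n)$.

So each edge of $\IN_{L'}(X_v\cup C)\sm\IN_{L'}(X_v)$ ends at a vertex $w\in C\cap V(G_n)$ with $w\Rightarrow v$, and there are only countably many such edges. Continue them along distinct paths of the pools chosen for $G_n$, stopping at the first vertex in $X_v$. The pool paths lie in $C$. The edges we use lie in $G-N$: each either belongs to $\Pi$, or enters $v$ from outside $X_v$. Thus $X_v\cup C$ is a bubble over $X_v$ in $L'$. By Lemma~\ref{chain} and its proof, $X_v\cup C$ is a $v$-bubble of $L'$ with a linkage inside $G-N$, as required.
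\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $R$ consist of $r$ and the vertices $w$ for which $\lambda_D(w)$ is uncountable. Let $D^*$ arise by identifying $R$ to a single root and deleting the edges that end in $R$. For $v\notin R$, Theorem~\ref{menger} gives a $v$-set $X$ with $\IN_D(X)$ countable. This set must avoid $R$, so $\lambda_{D^*}(v)$ is countable.

Apply Lemma~\ref{rounds} to a maximal spanning quasi-flame in $D^*$. By Lemma~\ref{reduction} we obtain a spanning flame $L^*$ in $D^*$ such that all other edges of $D^*$ are dispensable. Let $L$ consist of the edges of $L^*$ and all edges of $D$ that end in $R$. Bubbles of $L^*$ are bubbles of $L$, so $L$ is large by Lemma~\ref{large}. In particular $\lambda_L(w)$ is uncountable for every $w\in R\sm\{r\}$.

For $v\notin R$, the set $\IN_L(v)$ is the set of last edges of a countable system of paths in $L$ from $R$ to $v$. Extend these paths back to $r$ one at a time, each time avoiding the edges of the system and of the earlier extensions. Only countably many edges have to be avoided, so this is possible. The extensions miss $\IN_L(v)$ and hence $v$. Therefore $L$ is a flame at $v$.
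\end{proof}

We leave Conjecture~\ref{conj} open for digraphs with vertices of uncountable connectivity. Two steps of our proof do not carry over as they stand. Lemma~\ref{waste} needs as many spare paths to $u$ as there are edges leaving $u$. And Zorn's lemma no longer supplies the analogue of a maximal quasi-flame when finite sets of edges are replaced by countable ones.

\end{document}
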